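# Sharp shortening of Hamiltonian circle actions

Claude

*Autonomous unpublished manuscript*

**Abstract.** Karshon and Slimowitz showed that a Hamiltonian circle action with an isolated, non-semifree maximum can be shortened in Hofer's metric by almost 2/9 of the gap between its two largest critical values. We prove that the optimal constant is 1/3. More precisely, we give a constant depending on all the isotropy weights. It is exactly optimal for infinitely many weight vectors in each dimension 2n ≥ 4, and it tends to the optimal limit n/(n+1) as the weights grow. For an arbitrary maximum, we prove that the positive length can be reduced by small deformations if and only if the obstruction bundle has a nowhere-zero section. Two examples answer further questions of Karshon–Slimowitz and of Savelyev in the negative.

## 1. Introduction

Let $(M^{2n},\omega)$ be closed and connected, with the convention $dH=-\iota(X_H)\omega$. A *loop* is a smooth Hamiltonian path $\{\psi_t\}_{0\le t\le1}$ with $\psi_0=\psi_1=\mathrm{id}$. Reparametrizing time makes it smooth on $\mathbb R/\mathbb Z$ without changing any length. If $K_t$ is its mean-zero Hamiltonian, put
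$$\ell_+(\psi)=\int_0^1\max K_t\,dt,\qquad \ell_-(\psi)=-\int_0^1\min K_t\,dt,\qquad \ell=\ell_++\ell_-.$$

Throughout, $\phi$ is a nontrivial circle action with mean-zero momentum map $H$, and $B$ is the set where $H$ is maximal. The normal bundle of $B$ splits as $E=\bigoplus_{k\geq1} E_k$, where $E_k$ has weight $-k$. The *obstruction bundle* of McDuff and Tolman [MT] is
$$\mathcal O_+=\bigoplus_k E_k\otimes\mathbb C^{k-1}.$$
Let $\mathcal O_-$ be the obstruction bundle of the reversed action. Let $\alpha$ be the gap between the two largest critical values of $H$.

### Previous results

If $\phi$ is semifree near $B$, it minimizes $\ell_+$ in its homotopy class [MSl, MT, Sa1]. If $B$ is a point and $\phi$ is not semifree near it, then $\phi$ can be shortened [Us]. The best general shortening results I know of are those of Karshon and Slimowitz [KS].

* If $B$ is a point with a weight $-k\le-2$, then for any $d<\alpha$ the action can be shortened by $2d/9$. The constant improves to $1/4$ for even $k$ and to $(1-k^{-2})/4$ for odd $k$ [KS, Theorem 3.1, Remark 3.4].
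* For general $B$ they give two sufficient conditions for shortening. One requires that $B$ be displaceable in a suitable sense, and the other that a subbundle of $E$ have enough sections [KS, Theorems 3.7, 3.9].

Later work computed the Morse index of the length functional [Sa2] and studied the Hofer geometry of coadjoint orbits [Ch].

Karshon and Slimowitz ask whether their estimate is sharp and whether large weights improve it (Questions 1 and 2). They also ask whether vanishing of the Euler class $e(\mathcal O_+)$ suffices for shortening (Question 4), and whether local minima of $\ell_+$ are global minima (Question 6). We answer these four questions.

### New results

For positive integers $\mathbf k=(k_1,\dots,k_n)$ define
$$c(\mathbf k)=1-\min\Big\{\max_{0\le j\le n}t_j\ :\ t_j\ge0,\ \ \sum_{j=0}^n t_j=1,\ \ k_jt_j\in\mathbb Z\text{ for }j\ge1\Big\}.$$

**Theorem A.** *Suppose that $B$ is a point with weights $-k_1,\dots,-k_n$. For every $0<d<\alpha$, the action can be deformed through loops to a loop of length at most $\ell(\phi)-c(\mathbf k)d$. During the deformation $\ell_-$ is constant and $\ell_+$ never exceeds $\ell_+(\phi)$. Moreover:*

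1. *$c(\mathbf k)\ge\lfloor k_j/2\rfloor/k_j$ for each $j$. Thus $c(\mathbf k)\ge1/3$ if some $k_j\ge2$, and $c(\mathbf k)\ge 1/2$ if some $k_j$ is even.*
2. *If $r$ of the $k_j$ equal $k$, then $c(\mathbf k)\ge1-\frac1k\lceil\frac k{r+1}\rceil$, with equality if the others equal $1$.*
3. *For any $r$ of the weights, say the first $r$, we have $c(\mathbf k)\ge\frac1{r+1}\big(r-\sum_{j\le r}k_j^{-1}\big)$.*

**Theorem B (sharpness).**

(a) *Let $k\ge2$ and $1\le r<n$. Let $\mathbf k=(k,\dots,k,1,\dots,1)$, with $r$ entries equal to $k$. There is an effective circle action on a closed $2n$-manifold, with an isolated maximum of weights $-\mathbf k$, such that the minimum of $\ell$ on its homotopy class is exactly $\ell(\phi)-c(\mathbf k)\alpha$.*

(b) *For any $\mathbf k$ with greatest common divisor $1$ and any $\varepsilon>0$, there is an effective action with an isolated maximum of weights $-\mathbf k$ that cannot be shortened by more than $(\frac n{n+1}+\varepsilon)\alpha$.*

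Taking $k=3$ and $r=1$ shows that **the optimal constant in [KS, Theorem 3.1] is $1/3$**, in every dimension $2n\ge4$. By A(3) and B(b), the optimal constant for coprime weights tends to $n/(n+1)$ as all the weights grow. The constants in [KS] never exceed $1/4$. I do not claim that $c(\mathbf k)$ is optimal for every individual $\mathbf k$.

From now on, "local minimum" refers to the $C^2$ topology on maps $[0,1]\times M\to M$. Theorems C and D then also hold for the $C^\infty$ topology.

**Theorem C.** *For an arbitrary maximum $B$, the following are equivalent.*

1. *$\mathcal O_+$ has a nowhere-zero section.*
2. *There is a smooth family of loops $\psi^\varepsilon$ with $\psi^0=\phi$ such that $\ell_+(\psi^\varepsilon)<\ell_+(\phi)$ and $\ell_-(\psi^\varepsilon)=\ell_-(\phi)$ for all small $\varepsilon>0$.*
3. *$\phi$ is not a local minimum of $\ell_+$.*

*Hence $\phi$ is a local minimum of $\ell$ if and only if neither $\mathcal O_+$ nor $\mathcal O_-$ has a nowhere-zero section.*

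The hypothesis of [KS, Theorem 3.9] implies (1), by [KS, Remark 3.15]. The converse fails. For the action on $\mathbb{CP}^4$ with weights $(0,0,0,-2,-3)$, the bundle $\mathcal O_+=O(1)^{\oplus3}\to\mathbb{CP}^2$ has a nowhere-zero section. Neither criterion of [KS] applies at this maximum, because $e(O(1)^{\oplus2})\neq0$.

**Theorem D.** *There are effective circle actions with the following properties.*

(a) *The action is a local minimum of $\ell_+$ and of $\ell$, but minimizes neither in its homotopy class.*

(b) *The class $e(\mathcal O_+)\in H^*(B;\mathbb Z)$ vanishes, but the action minimizes both $\ell_+$ and $\ell$ in its homotopy class.*

Savelyev [Sa1, Theorem 1.19] observed that local minimality implies global minimality when $H$ is Morse, and asked whether this hypothesis can be dropped. By (a), it cannot.

Theorems A, C and D(a) use no holomorphic curves. Theorems B and D(b) use the standard theory of holomorphic sections, as in [MS2, MT].

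## 2. Cutting the action into arcs

Polterovich [Po, §8.2] and Karshon–Slimowitz write a circle action as a product of circle actions and conjugate the factors. We conjugate *arcs* of the action instead.

Let $t_0,\dots,t_p\ge0$ have sum $1$, and let $b_0=\mathrm{id},b_1,\dots,b_p$ be Hamiltonian diffeomorphisms. Put
$$\psi_t=f_t^0f_t^1\cdots f_t^p,\qquad f^j_t=b_j\,\phi_{t_jt}\,b_j^{-1}.\tag{1}$$
By the composition formula, this path is generated by
$$K_t=\sum_{j=0}^p t_j\,H\circ b_j^{-1}\circ(f_t^0\cdots f_t^{j-1})^{-1}.\tag{2}$$
In particular, $K_t$ has mean zero and
$$\min H\le K_t\le\max H.\tag{3}$$
In each application we choose the $b_j$ so that $\psi_1=\mathrm{id}$.

## 3. Proof of Theorem A

### Turning a disc inside out

On $\mathbb C$ write $x=\pi|z|^2$, and let $\theta\in\mathbb R/\mathbb Z$ be the angle, so that $\omega=dx\wedge d\theta$. Let $D=\{x<1\}$.

**Lemma 1.** *For each $\delta>0$ there is a compactly supported Hamiltonian diffeomorphism $\beta$ of $D$ with $x+x\circ\beta\ge1-\delta$.*

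*Proof.* Choose $m\ge3$ with $2/m\le\delta$. For $1\le i\le m-2$ put
$$D_i=\{x\le i/m\},\qquad R_i=\{1-(i+1)/m<x<1,\ 0<\theta<1\}.$$
The $R_i$ are increasing open rectangles of area $(i+1)/m$. So we can inductively choose smooth closed discs $D_i'\subset R_i$ of area $i/m$, each contained in the interior of the next.

The nested families $\{D_i\}$ and $\{D_i'\}$ cut $D$ into corresponding regions of equal area. By isotopy extension and Moser's argument, some compactly supported area-preserving diffeomorphism $\beta$ takes each $D_i$ to $D_i'$. Every such diffeomorphism of a disc is Hamiltonian.

If $x(z)>1-2/m$, the inequality is clear. Otherwise take the least $i$ with $z\in D_i$. Then $x(z)\ge(i-1)/m$ and $x(\beta z)>1-(i+1)/m$, and we add these inequalities. ∎

### The deformation

By [KT, Proposition 2.8], the set $U=\{H>\max H-\alpha\}$ is equivariantly symplectomorphic to the ellipsoid $\{u_0>0\}\subset\mathbb C^n$, where
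$$u_j=k_j\pi|z_j|^2\quad(1\le j\le n),\qquad u_0=\alpha-\sum_{j=1}^n u_j.$$
On $U$ we have $H=\max H-\alpha+u_0$. We apply Lemma 1 in families, in the spirit of [KS, §7].

**Lemma 2.** *Let $1\le j\le n$ and $\delta>0$. There is a Hamiltonian isotopy $b_j^s$, $0\le s\le 1$, starting at the identity and compactly supported in $U$, such that:*

* (i) *$b_j^s$ preserves $u_i$ for all $i\notin\{0,j\}$;*
* (ii) *$b_j^s$ commutes with $\phi_t$ whenever $k_jt\in\mathbb Z$;*
* (iii) *$u_0\circ(b_j^1)^{-1}\le u_j+\delta\alpha$ on $U$.*

*Proof.* The function $A=(u_0+u_j)/k_j$ does not depend on $z_j$, and $U=\{\pi|z_j|^2<A\}$. Let $G_s$ be a compactly supported Hamiltonian on $D$ generating the map $\beta$ of Lemma 1. Choose a smooth function $\chi(A)$ equal to $0$ for $k_jA\le\delta\alpha/2$ and to $1$ for $k_jA\ge\delta\alpha$. Let $b_j^s$ be generated by
$$F_s=\chi(A)\,A\,G_s(z_j/\sqrt A).$$
On the support of $F_s$ we have $k_jA\ge\delta\alpha/2$ and $u_j\le\rho k_jA$ for a constant $\rho<1$. So $u_0$ is bounded away from zero there, and the support is compact in $U$.

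Since $F_s$ is a function of $z_j$ and $A$, it Poisson commutes with $u_i$ for $i\notin\{0,j\}$. This gives (i), and shows that $F_s$ also Poisson commutes with $A$.

If $k_jt\in\mathbb Z$, the time-$t$ map of $u_j$ is the identity. Then $\phi_t|_U$ is the time-$t$ map of $u_0+u_j=k_jA$, which gives (ii).

For (iii), let $q=(b_j^1)^{-1}(p)$, so that $A(q)=A(p)$. If $k_jA<\delta\alpha$, then $u_0(q)<\delta\alpha$. Otherwise $b^1_j$ acts on the $j$th coordinate by $z_j\mapsto\sqrt A\,\beta(z_j/\sqrt A)$. Hence $u_j(q)+u_j(p)\ge(1-\delta)k_jA$, and
$$u_0(q)=k_jA-u_j(q)\le u_j(p)+\delta\alpha.\qquad∎$$

Choose $t_0,\dots,t_n$ attaining the minimum in the definition of $c=c(\mathbf k)$. Form the path (1) with $b_j=b_j^s$. By (ii), $f_1^j=\phi_{t_j}$, so $\psi_1=\phi_1=\mathrm{id}$. As $s$ varies, we obtain a deformation of $\phi$ through loops.

By (3), $\ell_+$ never exceeds $\ell_+(\phi)$. Outside $U$ we have $K_t=H$, and $H$ attains its minimum there. So (3) also shows that $\ell_-$ is constant.

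Now take $s=1$. The key point is that, for $j\geq1$, each of the factors $f^0_t,\dots,f^{j-1}_t$ preserves $u_j$, by (i). Therefore (2) and (iii) give, on $U$,
$$K_t-(\max H-\alpha)\ \le\ \sum_{j=0}^n t_ju_j+\delta\alpha\ \le\ (1-c+\delta)\alpha.$$
The last step uses $t_j\le 1-c$, $u_j\ge0$ and $\sum_{j=0}^nu_j=\alpha$. Outside $U$ we have $K_t\le\max H-\alpha$. Thus
$$\ell_+(\psi)\le\ell_+(\phi)-(c-\delta)\alpha.$$
If $c>0$, choose $\delta$ with $(c-\delta)\alpha\ge cd$. If $c=0$, there is nothing to prove.

### The three estimates

For (2), write $k=m_0+\dots+m_r$ with nonnegative integers differing by at most one. Use the numbers $m_j/k$ for $t_0$ and for the $r$ given weights, and set the other $t_j$ to zero. If the other weights equal $1$, then in any admissible choice their $t_j$ lie in $\{0,1\}$ and all $t_j$ lie in $\frac1k\mathbb Z$. So our choice is optimal in that case. Estimate (1) is the case $r=1$.

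For (3), let $\tau=(1+\sum_{j\le r}k_j^{-1})/(r+1)$. Put $t_j=\lfloor\tau k_j\rfloor/k_j$ for $1\le j\le r$ and $t_j=0$ for $j>r$. Then
$$t_0=1-\sum_{j\ge1}t_j<1-r\tau+\sum_{j\le r}k_j^{-1}=\tau.$$
While $t_0<0$, lower some positive $t_j$ by $1/k_j$ and raise $t_0$ by the same amount. Each step has size at most $\tau$, so the process ends with all $t_j\in[0,\tau]$. Hence $c\ge1-\tau$. This proves Theorem A. ∎

## 4. Proof of Theorem C

The implication (2)⇒(3) is immediate.

### (1)⇒(2)

Let $s_1<\dots<s_p$ be the times $s\in(0,1)$ at which $d\phi_s$ fixes a nonzero vector of $E$. These are the conjugate times of [Us]. Put $s_0=0$ and $s_{p+1}=1$. Let $E^{(i)}\subset E$ be the subbundle fixed by $d\phi_{s_i}$.

The bundle $E_k$ is fixed at exactly $k-1$ times in $(0,1)$, so $\mathcal O_+\cong\bigoplus_{i=1}^pE^{(i)}$. By (1), there are smooth sections $\sigma_i$ of $E^{(i)}$ with no common zero.

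Identify $E$ with $(TB)^\omega$. Then $\iota(\sigma_i)\omega$ annihilates $TB$, so there is a function $g_i$ with $X_{g_i}=\sigma_i$ along $B$. Take it supported in an invariant neighbourhood of $B$ that misses the minimum of $H$. Average $g_i$ over the finite group generated by $\phi_{s_i}$. This does not change $X_{g_i}|_B$, and the time-$\varepsilon$ map $\beta_i$ of $g_i$ now commutes with $\phi_{s_i}$.

Use formula (1) with $t_i=s_{i+1}-s_i$ and $b_i=\beta_1\cdots\beta_i$. Since $b_{i-1}\phi_{s_i}b_{i-1}^{-1}=b_i\phi_{s_i}b_i^{-1}$, induction gives
$$f_1^0\cdots f_1^i=b_i\phi_{s_{i+1}}b_i^{-1}.$$
For $i=p$ this is the identity, so we have a smooth family of loops $\psi^\varepsilon$. As before, $\ell_-$ is constant and $K_t\le\max H$.

The function $K_0=\sum t_iH\circ b_i^{-1}$ equals $\max H$ only at points $x\in B$ with $b_i^{-1}(x)\in B$ for all $i$. For $x\in B$, the normal coordinate of $b_i^{-1}(x)$ is
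$$-\varepsilon(\sigma_1+\dots+\sigma_i)(x)+O(\varepsilon^2),$$
uniformly in $x$. These partial sums have no common zero, and $B$ is compact. So $\max K_0<\max H$ for small $\varepsilon>0$. By continuity in $t$, we get $\ell_+(\psi^\varepsilon)<\ell_+(\phi)$.

### (3)⇒(1)

Assume that every continuous section of $\mathcal O_+$ has a zero. Let $\psi$ be a loop $C^2$-close to $\phi$, with mean-zero Hamiltonian $K$. We show that $\ell_+(\psi)\ge\max H$, using a nonlinear analogue of Birkhoff factorization.

**Step 1: an action identity.** For a $W^{1,2}$ loop $x$ in $M$ of small diameter, let $a(x)$ be the symplectic area of a small disc bounded by $x$. Let $y$ be a loop close to a constant loop in $B$, and put $x(t)=\psi_t(y(t))$. We claim that
$$\int_0^1K_t(x(t))\,dt=\max H+a(x)-a(y).\tag{4}$$

The differential of $\int K_t(x)\,dt-a(x)$ is $\xi\mapsto\int\omega(\xi,X_{K_t}-\dot x)\,dt$. Since $\dot x-X_{K_t}=d\psi_t(\dot y)$, this corresponds to the differential of $-a(y)$. So (4) holds with some constant $C(\psi)$ in place of $\max H$. Clearly $C(\phi)=\max H$.

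In a Weinstein chart, the $C^1$-small Hamiltonian path $\phi_t^{-1}\psi_t$ is given by exact one-forms [MS1, §10.2]. Scaling them joins $\phi$ to $\psi$ through nearby loops $\psi^\lambda$. Let $K^\lambda_t$ and $G^\lambda_t$ be the mean-zero Hamiltonians in the $t$- and $\lambda$-directions. We use Banyaga's standard identity
$$(\partial_\lambda K_t^\lambda)\circ\psi_t^\lambda=\partial_t(G_t^\lambda\circ\psi_t^\lambda).$$
Take $y$ constant. Orbits are critical points of the action, so
$$\frac d{d\lambda}C(\psi^\lambda)=\int_0^1(\partial_\lambda K_t^\lambda)(\psi^\lambda_ty)\,dt=G_1^\lambda(y)-G_0^\lambda(y)=0.$$
This proves (4). It remains to find $y$ with $a(y)\le0\le a(x)$.

**Step 2: loops whose area has a sign.** Fix an invariant compatible almost complex structure $J$. Choose Darboux charts $\chi_p$, defined near $0\in T_pM$ and depending smoothly on $p$, with $\chi_p(0)=p$ and $d\chi_p(0)=\mathrm{id}$.

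Let $\mathcal H_p^\pm\subset W^{1,2}(\mathbb R/\mathbb Z,T_pM)$ consist of the series $\sum_{\pm m>0}e^{2\pi mtJ}v_m$. Such a loop has area $\pi\sum m|v_m|^2$. It therefore suffices to solve
$$\chi_p(v(t))=\psi_t\big(\chi_q(w(t))\big)\tag{5}$$
with $p,q$ near $B$ and with small $v\in\mathcal H_p^+$, $w\in\mathcal H_q^-$.

**Step 3: solving (5).** For $b\in B$, realize $(\mathcal O_+)_b$ inside $W^{1,2}(\mathbb R/\mathbb Z,T_bM)$ as the span of the modes $e^{2\pi mtJ}e$ with $e\in (E_k)_b$ and $-k<m<0$.

For small $\xi\in T_bM$ and $\eta\in E_b$, put $p=\chi_b(\xi)$ and $q=\chi_b(\eta)$. Identify $T_pM$ and $T_qM$ with $T_bM$ by unitary parallel transport along rays of $\chi_b$. Define
$$\Phi_{\psi,b}(\xi,v,\eta,w,o)(t)=\chi_b^{-1}\chi_p(v(t))-\chi_b^{-1}\psi_t\chi_q(w(t))-o(t).$$
This is a $C^1$ map from a neighbourhood of zero in
$$T_bM\oplus\mathcal H_b^+\oplus E_b\oplus\mathcal H_b^-\oplus(\mathcal O_+)_b$$
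to $W^{1,2}(\mathbb R/\mathbb Z,T_bM)$. The map and its derivative depend continuously on $b$ and on $\psi\in C^2$.

For $\psi=\phi$ it vanishes at zero, where its derivative is
$$(\xi,v,\eta,w,o)\mapsto\xi+v-d\phi_t(\eta+w)-o.$$
In the summand $T_bB$, the term $\xi+v$ supplies the modes $m\ge0$, and $w$ supplies $m<0$. In $(E_k)_b$, the three terms supply the modes $m\ge0$, $m\le-k$ and $-k<m<0$ respectively. So the derivative is an isomorphism.

By the implicit function theorem and compactness of $B$, for $\psi$ near $\phi$ each $\Phi_{\psi,b}$ has a unique small zero, depending continuously on $b$. Its last component is a continuous section of $\mathcal O_+$. By assumption this section vanishes at some $b$, and there we obtain a solution of (5).

The final sentence of Theorem C follows by applying the equivalence to $\phi$ and to its reverse. ∎

## 5. Proof of Theorem B

### Holomorphic sections

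We recall the standard setting of [Se, Po, MT] and [MS2, Chapter 8]. A loop $\psi$, reparametrized to be smooth on $\mathbb R/\mathbb Z$, defines a Hamiltonian fibration $P_\psi\to S^2$. Its sections are represented by maps $v:\mathbb R\times\mathbb R/\mathbb Z\to M$ that tend to a point at $-\infty$ and to an orbit of $\psi$ at $+\infty$. The coupling class $\kappa\in H^2(P_\psi;\mathbb R)$ is preserved by homotopies of $\psi$, and
$$\kappa(v)=\int v^*\omega-\int_0^1K_t(v(+\infty,t))\,dt.$$

Fix a nondecreasing function $\rho(s)$ equal to $0$ near $-\infty$ and to $1$ near $+\infty$. Choose compatible almost complex structures $J$ on the fibres. Holomorphic sections solve $\partial_sv+J(\partial_tv-\rho X_{K_t})=0$, and integration by parts gives
$$\kappa(v)=\iint|\partial_sv|^2\,ds\,dt-\iint\rho'(s)K_t(v)\,ds\,dt\ \ge\ -\ell_+(\psi).\tag{6}$$
Attaching holomorphic spheres in fibres strictly increases $\kappa$.

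Consider the following condition on $\psi$, before reparametrization.

> (∗) All the $K_t$ attain their maximum exactly on the same closed connected submanifold $B$. Near $B$ they are independent of $t$ and generate a circle action.

Under (∗), let $\sigma$ be the class of the constant sections at points of $B$. Then $\kappa(\sigma)=-\ell_+(\psi)$. By (6), these constant sections are the only stable curves in class $\sigma$.

Take $J$ invariant near $B$. The linearized operator at the constant section $b$ is the Dolbeault operator on $T_bB\oplus\bigoplus_k(E_k)_b\otimes O(-k)$ over $\mathbb{CP}^1$. Its kernels form $TB$ and its cokernels form $\mathcal O_+$ [MT, §3].

The next lemma is the argument of Seidel and McDuff–Tolman.

**Lemma 3.** *A loop minimizes $\ell_+$ in its homotopy class in each of these cases:*

* (a) *it satisfies (∗), and the action near $B$ is semifree;*
* (b) *it is a circle action and $e(\mathcal O_+)\ne0$ rationally.*

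*Proof.* In case (a), the moduli space in class $\sigma$ is compact, regular and equal to $B$. The Gromov–Witten class obtained by evaluation in a fibre is therefore $[B]\in H_*(M;\mathbb Q)$. It is nonzero because $B$ is symplectic.

In case (b), this class is the image of $e(\mathcal O_+)\cap[B]$, by [MT, Proposition 3.3]. It is nonzero because $H$ is a perfect Morse–Bott function, so that $H_*(B;\mathbb Q)\to H_*(M;\mathbb Q)$ is injective.

By deformation invariance, every homotopic loop $\psi'$ has a stable holomorphic section in class $\sigma$. Now (6) gives $\ell_+(\psi')\ge-\kappa(\sigma)$. ∎

### Proof of B(a)

Start with the toric manifold $\mathbb{CP}^r\times\mathbb{CP}^{n-r}$ with polytope
$$x_0,\dots,x_r\ge0,\quad\sum_{j=0}^r x_j=1,\qquad y_1,\dots,y_{n-r}\ge0,\quad |y|:=\sum y_i\le k+3.$$
Put $y_0=k+3-|y|$. Perform a small toric blow-up along the face $\{x_0=y_0=0\}$. Then repeatedly blow up the intersection of $\{x_0=0\}$ with the newest facet, making $k$ blow-ups in all. The $i$th new facet has equation $ix_0+y_0=\varepsilon_i$, and we take all $\varepsilon_i<1$.

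Call the result $M$. Its subset $\{|y|<k+2\}$ is still the product of $\mathbb{CP}^r$ with a ball. Let $\phi$ be generated by
$$h=kx_0-|y|.$$
The maximum of $h$ is isolated, with value $k$ and weights $-\mathbf k$. The other vertices with $y=0$ have $h=0$, and all remaining vertices have $h<0$. So $\alpha=k$.

The minimum of $h$ is less than $-(k+2)$. It is attained on the last new facet, near which the action is semifree. By Lemma 3 applied to the reversed action, $\phi$ minimizes $\ell_-$.

For $0\le j\le r$, choose a Hamiltonian on $\mathbb{CP}^r$ whose time-one map exchanges the homogeneous coordinates $0$ and $j$. Multiply it by a cutoff function of $|y|$ that equals $1$ on $[0,k+1]$ and is supported in $[0,k+2)$. Let $g_j$ be the resulting time-one map of $M$. It preserves $|y|$.

Write $k=m_0+\dots+m_r$ with nonnegative integers differing by at most one. Their maximum is $m=\lceil k/(r+1)\rceil$. The loop $\phi$ is the product of the loop generated by $-|y|$ and $k$ copies of the loop generated by $x_0$. For each $j$, conjugate $m_j$ of these copies by $g_j$. We obtain a homotopic loop $\psi$. Its Hamiltonian $h_t$ has the same mean as $h$ and satisfies:

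* $h_t=\sum_j m_jx_j-|y|$ on $\{|y|<k+1\}$;
* $-|y|\le h_t\le k-|y|$ everywhere;
* $h_t=h$ on $\{|y|\ge k+2\}$.

Hence $\min h_t=\min h$ and $\max h_t=m$. Near its maximum,
$$h_t=m-\sum_{j:\,m_j<m}x_j-|y|,$$
which generates a semifree action. By Lemma 3(a), $\psi$ minimizes $\ell_+$. It also minimizes $\ell_-$, since $\ell_-(\psi)=\ell_-(\phi)$. The minimal length is therefore
$$\ell(\psi)=\ell(\phi)-(k-m)=\ell(\phi)-c(\mathbf k)\alpha.\qquad∎$$

### Proof of B(b)

Let $\Delta=\{x\in\mathbb R_{\ge0}^n:\sum k_jx_j\le1\}$. Its normal fan has a smooth projective refinement in which no smooth cone is subdivided [CLS, §11.1]. Let $Q$ be a Delzant polytope for this refinement, translated so that the vertex corresponding to the positive orthant is $0$.

Let $M_\delta$ be the toric manifold of the Minkowski sum $\Delta+\delta Q$, and let $\phi$ be generated by $-\sum k_jx_j$. The maximum is the vertex $0$, with weights $-\mathbf k$. As $\delta\to0$, every other vertex tends to a nonzero vertex of $\Delta$, so $\alpha\to1$. Also, $\ell_+(\phi)$ is the mean of $\sum k_jx_j$ over the polytope, which tends to $n/(n+1)$.

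The minimum is attained on a facet with primitive normal $\mathbf k$, so the action is semifree near it. By Lemma 3, every homotopic loop has length at least $\ell_-(\phi)=\ell(\phi)-\ell_+(\phi)$. Taking $\delta$ small proves the claim. ∎

## 6. Proof of Theorem D

### (a) A local minimum that is not global

Let $F_0\to S^5$ be the rank-two complex vector bundle with structure group $SU(2)$ classified by the suspended Hopf map $\eta:S^5\to S^4\subset\mathbb{HP}^\infty$. Pull it back along the projection and collapse maps $T^6\to T^5\to S^5$ to a bundle $F$ over $B=T^6$.

*The bundle $F$ has no nowhere-zero section.* Otherwise its restriction to $T^5$ would be a trivial $SU(2)$-bundle. Since $[T^5,\mathbb{HP}^\infty]=[T^5,S^4]$, the composite $T^5\to S^5\to S^4$ would be null-homotopic. But the top cell of a torus splits off stably, and $\eta$ is stably nontrivial.

Let $M=\mathbb P(\mathbb C\oplus F\oplus\mathbb C)$, with projection $\pi$ to $B$. Let $\Omega$ be the coupling form of a unitary connection respecting the splitting, normalized so that lines in the fibres have area $1$. Put $\omega=\Omega+R\pi^*\omega_B$ with $R$ large. Let $\phi$ and $\phi'$ act on the three summands with weights $(1,-1,0)$ and $(0,0,-1)$ respectively.

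For $\phi$ we have $\mathcal O_+=F$. The minimum is $\mathbb P(F)$, and $\mathcal O_-$ restricts to $O(1)$ on each fibre $\mathbb P(F_b)$. Neither bundle has a nowhere-zero section. By Theorem C, $\phi$ is a local minimum of $\ell_+$ and of $\ell$.

On the other hand, $\ell(\phi)=2$ and $\ell(\phi')=1$. Also $\ell_+(\phi')<1$, whereas $\ell_+(\phi)\to5/4$ as $R\to\infty$. It remains to show that the two loops are homotopic.

The bundle $\mathbb C\oplus F_0\oplus\mathbb C$ over $S^5$ is trivial, since $\pi_4U(4)=0$. The loop $\phi(\phi')^{-1}$ is pulled back from a loop of determinant-one gauge transformations of this bundle, that is, from a map $S^5\to\Omega SU(4)$. This map is null-homotopic because $\pi_6SU(4)=0$. So $\phi(\phi')^{-1}$ bounds a smooth disc of gauge transformations $g_\zeta$ of $M$.

The forms $g_\zeta^*\Omega$ are cohomologous to $\Omega$ and agree with it on the fibres. They equal $\Omega$ when $\zeta$ is on the boundary of the disc. By compactness, for large $R$ all the forms
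$$(1-s)\Omega+s\,g_\zeta^*\Omega+R\pi^*\omega_B,\qquad 0\le s\le1,$$
are symplectic. Moser's argument, with primitives chosen by Hodge theory, corrects the $g_\zeta$ to symplectomorphisms without changing them on the boundary. Finally, $\pi_1\mathrm{Ham}\to\pi_1\mathrm{Symp}$ is injective [MS1, §10.2]. So $\phi$ and $\phi'$ are homotopic in $\mathrm{Ham}(M,\omega)$. ∎

### (b) A minimizer with vanishing Euler class

We use the Euler class in K-theory. The use of K-theory on moduli spaces of sections is inspired by [AMS], although here classical transversality suffices. The role of $\mathbb Z/4$ is suggested by Stolz's work [St].

**The manifold.** We use a Godeaux–Serre construction. Let $\Gamma=\mathbb Z/4$ act on $Y=(\mathbb C/\mathbb Z[i])^8$ by multiplication by $i$. The action is free outside a finite set. A general hyperplane section $B$ of the projective variety $Y/\Gamma$ is smooth and misses the image of this set. Its preimage $X\subset Y$ is a smooth ample divisor with a free $\Gamma$-action.

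By the Lefschetz theorem, the pair $(Y,X)$ is $7$-connected. In particular $\pi_2(B)=0$. Let $\mathcal L\to B$ be the flat line bundle associated with the standard character of $\Gamma$.

Let $Z=S^7/\Gamma$ be the lens space, with its standard line bundle $L$. The fixed point $0\in Y$ gives a section of the Borel fibration $Y_{h\Gamma}\to B\Gamma$. The map $B\simeq X_{h\Gamma}\to Y_{h\Gamma}$ is $7$-connected, so the classifying map $Z\to B\Gamma$ lifts up to homotopy to a smooth map
$$f:Z\to B,\qquad f^*\mathcal L\cong L.$$

Let
$$M=\mathbb P(\mathbb C\oplus\mathcal L^2\oplus\mathcal L^2\oplus\mathbb C)=(X\times\mathbb{CP}^3)/\Gamma,$$
with its locally product Kähler structure and projection $\pi:M\to B$. Then $\pi_2(M)$ is generated by a line $A$ in a fibre, and $c_1(A)=4$.

Let $\phi$ act with weights $(0,-2,-2,-1)$. Its maximum is a section of $\pi$, which we identify with $B$. We have
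$$\mathcal O_+=\mathcal L^2\oplus\mathcal L^2,\qquad e(\mathcal O_+)=4c_1(\mathcal L)^2=0\in H^4(B;\mathbb Z),$$
because $\mathcal L^4$ is trivial.

The minimum is $\mathbb P(\mathcal L^2\oplus\mathcal L^2)$. There $\mathcal O_-$ is a line bundle restricting to $O(1)$ on the fibres. By Lemma 3(b) for the reversed action, $\phi$ minimizes $\ell_-$. We must show that it minimizes $\ell_+$.

**The K-theory Euler class.** By [At, §2.7],
$$K^0(Z)=\mathbb Z[L]/\big(L^4-1,\ (1-L)^4\big).$$
We claim that
$$e_K(f^*\mathcal O_+)=(1-L^2)^2\ne0.\tag{7}$$
Otherwise $(1-L^2)^2\equiv(1-L)^4g(L)$ modulo $L^4-1$, for an integer polynomial $g$. Setting $L=-1$ gives $g(-1)=0$. Setting $L=i$ gives $g(i)=-1$. This is impossible, because $1+i$ divides $g(i)-g(-1)$ in $\mathbb Z[i]$.

**A compact moduli space.** Suppose that $\psi^\lambda$, $0\le\lambda\le1$, is a homotopy from $\phi$ to a loop with smaller $\ell_+$. Choose data as in §5 on each $P_{\psi^\lambda}$. Use the invariant Kähler structure when $\lambda=0$, and also, for every $\lambda$, on the fibre over $-\infty$.

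For $e\ge0$, let $\mathcal M_e$ consist of the triples $(\lambda,v,z)$ where $v$ is a holomorphic section of $P_{\psi^\lambda}$ in class $\sigma-eA$, where $z\in Z$, and where
$$\pi(v(-\infty))=f(z).\tag{8}$$
The index in class $\sigma$ is $\dim_{\mathbb R}B-\operatorname{rank}_{\mathbb R}\mathcal O_+=10$. So $\mathcal M_e$ has expected dimension
$$1+(10-8e)+7-14=4-8e.$$

By (6), no $\mathcal M_e$ meets $\lambda=1$. Only $\mathcal M_0$ meets $\lambda=0$, and it does so in a copy of $Z$. After a generic Hamiltonian perturbation of the equation for $0<\lambda<1$ [MS2, Chapter 8], the spaces $\mathcal M_e$ with $e\ge1$ are empty.

It follows that $\mathcal M_0$ is compact. Indeed, a Gromov limit with bubbles has a section component in a class $\sigma-eA$ with $e\geq1$. Bubbles in the fibre over $-\infty$ project to points of $B$, because $\pi$ is holomorphic there and $\pi_2(B)=0$. So the section component still satisfies (8), and would lie in the empty space $\mathcal M_e$.

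**Finite-dimensional reduction.** By compactness, we can choose a finite-dimensional complex vector space $W$ and inhomogeneous terms $\iota(w)$, real-linear in $w\in W$, that span the cokernels of the constrained linearized operators along $\mathcal M_0$, with $\lambda$ held fixed. Near $\mathcal M_0\times\{0\}$, the solutions $(\lambda,v,z,w)$ of $\bar\partial v=\iota(w)$ and (8) form a manifold $T$ with boundary $T_0=\{\lambda=0\}$.

Up to trivial summands, the tangent bundle of $T$ is $\operatorname{Ind}D+TZ-f^*TB$, where $D$ is the family of linearized Cauchy–Riemann operators. Each $D$ differs from its complex-linear part by a compact operator, and $TZ\oplus\mathbb R\cong L^{\oplus4}$. So $T$ is stably complex, and hence oriented for K-theory.

The map $w:T\to W$ has compact zero set $\mathcal M_0$. It therefore pulls back the Bott class to a compactly supported class $\vartheta\in K_c^0(T)$. The Poincaré dual of $\vartheta|_{T_0}$ is the boundary of the Poincaré dual of $\vartheta$ in $K_*(T,T_0)$. So it maps to zero in $K_*(T)$. Applying the projection $z:T\to Z$ gives
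$$z_*\operatorname{PD}(\vartheta|_{T_0})=0\in K_*(Z).\tag{9}$$

We now compute this class directly. The zero set of $w|_{T_0}$ is $Z$. At $\lambda=0$ we have $\ker D=TB$ and $\operatorname{coker}D=\mathcal O_+$. Hence, along $Z$, the derivative of $w|_{T_0}$ has kernel $TZ$ and cokernel $f^*\mathcal O_+$. The normal bundle $\nu$ of $Z$ in $T_0$ thus satisfies
$$\nu\oplus f^*\mathcal O_+\cong Z\times W$$
as real bundles. This determines a spin$^c$ structure on $\nu$, and then one on $Z$.

Near $Z$, the map $w|_{T_0}$ is homotopic to its normal derivative through maps vanishing only on $Z$. By multiplicativity of Thom classes, $\vartheta|_{T_0}$ is the Thom class of $\nu$ times $e_K(f^*\mathcal O_+)$. The left side of (9) is therefore $e_K(f^*\mathcal O_+)\cap[Z]$. This is nonzero by (7) and Poincaré duality, a contradiction.

So $\phi$ minimizes $\ell_+$, and hence also $\ell$. ∎

## References

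[AMS] M. Abouzaid, M. McLean, I. Smith, *Complex cobordism, Hamiltonian loops and global Kuranishi charts*, arXiv:2110.14320.

[At] M. F. Atiyah, *K-theory*, Benjamin, 1967.

[Ch] C. H. Chow, *Quantum characteristic classes, moment correspondences and the Hamiltonian groups of coadjoint orbits*, arXiv:2107.08576.

[CLS] D. Cox, J. Little, H. Schenck, *Toric Varieties*, AMS, 2011.

[KS] Y. Karshon, J. Slimowitz, *Shortening the Hofer length of Hamiltonian circle actions*, arXiv:0912.0904.

[KT] Y. Karshon, S. Tolman, *The Gromov width of complex Grassmannians*, Algebr. Geom. Topol. 5 (2005), 911–922.

[MS1] D. McDuff, D. Salamon, *Introduction to Symplectic Topology*, 2nd ed., Oxford University Press, 1998.

[MS2] D. McDuff, D. Salamon, *J-holomorphic Curves and Symplectic Topology*, 2nd ed., AMS, 2012.

[MSl] D. McDuff, J. Slimowitz, *Hofer–Zehnder capacity and length minimizing Hamiltonian paths*, Geom. Topol. 5 (2001), 799–830.

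[MT] D. McDuff, S. Tolman, *Topological properties of Hamiltonian circle actions*, Int. Math. Res. Pap. (2006), 1–77.

[Po] L. Polterovich, *The Geometry of the Group of Symplectic Diffeomorphisms*, Birkhäuser, 2001.

[Sa1] Y. Savelyev, *Quantum characteristic classes and the Hofer metric*, Geom. Topol. 12 (2008), 2277–2326.

[Sa2] Y. Savelyev, *Proof of the index conjecture in Hofer geometry*, arXiv:1204.3098.

[Se] P. Seidel, *π₁ of symplectic automorphism groups and invertibles in quantum homology rings*, Geom. Funct. Anal. 7 (1997), 1046–1095.

[St] S. Stolz, *The level of real projective spaces*, Comment. Math. Helv. 64 (1989), 661–674.

[Us] I. Ustilovsky, *Conjugate points on geodesics of Hofer's metric*, Differential Geom. Appl. 6 (1996), 327–342.
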